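\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} (#2)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The optimal number of faces of the Wulff shape]{The optimal number of faces of the Wulff shape of periodic lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ising system, homogenization, crystallinity, Wulff shape, Diophantine approximation.}
\subjclass[2020]{35B27, 52B05, 82B20, 90C35.}

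\begin{abstract}
Chambolle and Kreutz proved that the Wulff shape of a periodic ferromagnetic Ising system of finite range is a polytope, with an exponential bound on its number of vertices. We determine the optimal order of this number in every dimension $d\ge2$. Among systems on $\Z^d$ with period $T$ and range $R$, the largest number of vertices, and of faces of any given dimension, is $(T^{d-1}R)^{d(d-1)}$ up to factors depending only on $d$. For nearest neighbor systems on $\Z^2$ we find the exact maximum: it is four times the sum of Euler's totient function over $1,\dots,T$.
\end{abstract}

\maketitle

\section{Introduction}

At zero temperature, the interfaces of a periodic ferromagnetic spin system are governed on large scales by an anisotropic perimeter, see \cite{ACR,BP,CdlL}. The equilibrium crystal of this perimeter, its Wulff shape, can rarely be computed explicitly. In this paper we ask how complicated it can be when the period and the range of the interactions are prescribed.

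Let $\mathcal L\subset\R^d$ be a discrete $T$-periodic set, and let $c_{i,j}\ge0$ be $T$-periodic coefficients which vanish at distances larger than $R$. The energy of $u\colon\mathcal L\to\{0,1\}$ in a set $A$ is
\begin{equation}\label{eq:energy}
E(u,A)=\sum_{i\in\mathcal L\cap A}\sum_{j\in\mathcal L}c_{i,j}\,(u(i)-u(j))^+ .
\end{equation}
We denote by $\varphi$ the homogenized surface energy density and by $W_\varphi$ its Wulff shape. Chambolle and Kreutz \cite[Theorem 2.7]{CK} proved that $W_\varphi$ is a polytope with at most $3^N$ vertices, where $N$ is the number of nonzero interactions per period.

We replace this estimate by the optimal one. If $f_k$ denotes the number of $k$-dimensional faces, then for $\mathcal L=\Z^d$ we prove
\begin{equation}\label{eq:intro}
\max f_k(W_\varphi)\asymp (T^{d-1}R)^{d(d-1)},\qquad 0\le k\le d-1,
\end{equation}
uniformly in $T\in\mathbb N$ and $R\ge1$, see Theorem \ref{thm:main}. For nearest neighbor interactions there are $N=2dT^d$ coefficients, and the correct order is thus $N^{(d-1)^2}$. On $\Z^2$ we also find the exact maximum for nearest neighbors, for every $T$, see Theorem \ref{thm:plane}. For $T=2,4,6,8$, the periods used in the numerical experiments of \cite{CK}, it equals $8,24,48,88$.

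The upper bound in \eqref{eq:intro} is the easy half. It follows from the dual formula of \cite{CK} and the classical method of edge directions \cite{GS,OR}. Our main contribution is the lower bound. For $T=1$ and symmetric interactions, the Wulff shapes are rational zonotopes \cite{BC}, and about $R^d$ generators are available. For large $T$ there are far fewer coefficients than faces in \eqref{eq:intro}. The approximation results of \cite{BK} show that the number of faces is unbounded as $T\to\infty$, but do not identify its order. In the plane, the nearest neighbor problem is dual to the study of stable norms of graphs on the torus. For a graph with $V$ vertices, Delecroix, Ebbens, Lazarus and Yakovlev \cite{DELY} bound the number of extreme points of the unit ball by $4V+5$; see also \cite{BB}. Exponential lower bounds are known for the related parametric minimum cost flow problem \cite{Zadeh}. They use exponentially large costs, which correspond here to interactions of exponentially long range.

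Let us describe the proof of the lower bound, with $H=T^{d-1}R$. The density $\varphi$ has to bend along a fixed proportion of the roughly $H^d$ hyperplanes $z^\perp$, $z\in\Z^d$, $|z|\le H$. However, only $O(H)$ disjoint paths can wind around the periodicity cell. We therefore regard the cell problem as a device which computes functions of the normal $\nu$. We build such a device, of size $O(H)$, that finds the best Diophantine approximations of height $H$ for most $\nu$. It is defined by recursion over dyadic heights and uses two operations. The first is the folding $t\mapsto|t-a|$, the mechanism behind Zadeh's example \cite{Zadeh}. The second produces many independent copies of a small difference between two lists of numbers, at a cost in winding which is only linear in the lengths of the lists. It was suggested by the differencing method of Karmarkar and Karp \cite{KK}. The device is then drawn in the lattice by a routing argument in the style of \cite{KB,VB}. The exact planar result has a separate proof. It uses the ordering of the multiples of a real number modulo one, whose link with Farey fractions goes back to S\'os and Sur\'anyi, see \cite{Sos}.

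Section \ref{sec:setting} contains the setting and the statements. The device is constructed in Section \ref{sec:network} and transferred to the lattice in Section \ref{sec:faces}. Section \ref{sec:plane} treats the square lattice and is independent of Section \ref{sec:network}.

\section{Setting of the problem and statement of the main result}\label{sec:setting}

\subsection{Notation}
We fix $d\ge2$ and set $D=d-1$. For vectors, $|\cdot|$ is the maximum norm, while $|\cdot|_1$ and $|\cdot|_2$ are the $\ell^1$ and Euclidean norms. We write $z=(\bar z,z_d)\in\R^D\times\R$ and $Q_T=[0,T)^d$. The distance from $t\in\R$ to $\Z$ is $\|t\|$, Lebesgue measure is denoted by $\meas$, and Euler's totient function by $\tot$. The letter $C$ stands for positive constants which depend only on $d$ and may change from line to line.

\subsection{Discrete energies and networks}
Let $T\in\mathbb N$. Let $\mathcal L\subset\R^d$ be invariant under $T\Z^d$, with $n:=\#(\mathcal L\cap Q_T)$ finite. A \emph{system of period $T$ and range $R$} is a family of coefficients $c_{i,j}\ge0$, $i,j\in\mathcal L$, such that
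\[
c_{i+Tz,j+Tz}=c_{i,j}\quad\text{for all }z\in\Z^d,\qquad c_{i,j}=0\quad\text{if }|i-j|_2>R .
\]
It is \emph{symmetric} if $c_{i,j}=c_{j,i}$. On $\Z^d$, range $1$ means nearest neighbor interactions.

We use two results of \cite{CK}. First, by \cite[Proposition 2.6]{CK}, the homogenized surface energy density of \eqref{eq:energy} is
\begin{equation}\label{eq:cell}
\varphi(\nu)=\frac1{T^d}\inf\big\{E(u,Q_T)\colon u\colon\mathcal L\to\R,\ \ i\mapsto u(i)-\nu\cdot i\text{ is $T$-periodic}\big\}.
\end{equation}
The Wulff shape $W_\varphi$ is the convex set with support function $\varphi$. Second, let $\mathcal C$ be the polytope of periodic families $0\le\alpha_{i,j}\le c_{i,j}$ with $\sum_j(\alpha_{i,j}-\alpha_{j,i})=0$ for all $i$. By \cite[Section 4]{CK},
\begin{equation}\label{eq:dual}
W_\varphi=\Big\{\frac1{T^d}\sum_{i\in\mathcal L\cap Q_T}\sum_{j\in\mathcal L}\alpha_{i,j}(i-j)\colon\alpha\in\mathcal C\Big\}.
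\end{equation}

It will be convenient to separate the cell problem from the geometry of the lattice.

\begin{definition}
A \emph{network} consists of finitely many nodes $x$ and finitely many edges $e=(x,y,z)$. Here $x,y$ are nodes and $z\in\Z^d$ is the \emph{label} of $e$. Each edge has a weight $c_e\ge0$, and each node has a \emph{force} $\mathsf f_x\in\R$, with $\sum_x\mathsf f_x=0$. For a real function $u$ on the nodes we set
\[
F_\nu(u)=\sum_{e=(x,y,z)}c_e\,|u(y)-u(x)+\nu\cdot z|+\sum_x\mathsf f_x\,u(x),\qquad \Phi(\nu)=\inf_uF_\nu(u).
\]
The \emph{size} of the network is the number of nodes plus the number of pairs of nodes joined by at least one edge. We speak of a \emph{$\rho$-network} if all labels satisfy $|z|\le\rho$, and call the network \emph{free} if all forces vanish.
\end{definition}

For a free network, $\Phi$ is finite, convex, positively homogeneous and piecewise linear. Hence it is the support function of a polytope $W_\Phi$.

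\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $d\ge2$. There is a constant $C$, depending only on $d$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $\mathcal L$ as above and every system of period $T$ and range $R$ on $\mathcal L$,
\[
f_k(W_\varphi)\le C\,(1+nR/T)^{d(d-1)},\qquad 0\le k\le d-1 .
\]
\item For every $T\in\mathbb N$ and $R\ge1$ there is a symmetric system of period $T$ and range $R$ on $\Z^d$ such that
\[
f_k(W_\varphi)\ge C^{-1}(T^{d-1}R)^{d(d-1)},\qquad 0\le k\le d-1 .
\]
\end{enumerate}
\end{theorem}

For $\mathcal L=\Z^d$ we have $n=T^d$, so the two bounds give \eqref{eq:intro}.

\begin{remark}
In (ii) one may require $c_{i,j}>0$ whenever $0<|i-j|_2\le R$, so that the system is coercive. Indeed, adding $\varepsilon$ to these coefficients changes $W_\varphi$ little in the Hausdorff distance, by \eqref{eq:cell}, and $f_k$ is lower semicontinuous on polytopes \cite[Section 5.3]{Gru}.
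\end{remark}

We do not determine the best constants in Theorem \ref{thm:main}, except in the following case.

\begin{theorem}\label{thm:plane}
Let $T\in\mathbb N$. The largest number of vertices of $W_\varphi$, among nearest neighbor systems of period $T$ on $\Z^2$, is exactly
\[
4\sum_{q=1}^T\tot(q)=\frac{12}{\pi^2}T^2+O(T\log (2T)).
\]
It is attained by symmetric systems whose nearest neighbor coefficients are all arbitrarily close to $1$.
\end{theorem}

The core of Theorem \ref{thm:main}(ii) is the following statement.

\begin{proposition}\label{prop:network}
There is $n_0=n_0(d)$ such that, for all integers $n\ge n_0$ and $\rho\ge1$, some free $\rho$-network of size at most $n$ satisfies
\[
f_k(W_\Phi)\ge C^{-1}(n\rho)^{d(d-1)},\qquad 0\le k\le d-1 .
\]
\end{proposition}

\section{Proof of Proposition \ref{prop:network}}\label{sec:network}

Throughout this section $\nu=(\theta,1)$ with $\theta\in[0,1]^D$. We fix integers $\rho\ge1$ and $S\ge s_0$. The number $s_0$ depends only on $d$ and will be enlarged finitely many times. Until the end of Subsection \ref{sub:recursion}, the constants $C$ do not depend on $s_0$.

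\subsection{Typical directions}
For each \emph{level} $s\in\{s_0,\dots,S\}$ set
\[
\ell_s=2^{S-s}\rho,\qquad \delta_s=\ell_s^{-D},\qquad \omega_s=\text{the least power of $2$ which is }\ge s^{2d^2}.
\]
At height $\ell_s$, the best approximations $\|\theta\cdot q\|$ are typically of order $\delta_s$, and $\omega_s$ is the error factor that we allow. Note that $\omega_s$ depends neither on $S$ nor on $\rho$. Since $\omega_{t+i}\le2(1+i)^{2d^2}\omega_t$, for each fixed exponent $m$ we have
\begin{equation}\label{eq:sum}
\sum_{t'\ge t}\omega_{t'}^m2^{-t'}\le C_m\,\omega_t^m2^{-t},
\end{equation}
with $C_m$ depending only on $m$ and $d$. We also fix the exponents
\[
\beta=8D+2,\qquad \gamma=(\beta+8)D+4,\qquad \kappa=d(2\gamma+\beta+16)+1 .
\]
Let $G$ be the set of $\theta\in[0,1]^D$ for which the following conditions hold at every level $s$. In them, $q,\alpha\in\Z^D$.
\begin{enumerate}[label=(D\arabic*)]
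\item If $0<|q|\le3\ell_s$, then $\|\theta\cdot q\|\ge\delta_s/\omega_s$.
\item For every $\tau\in\R$ there is $q$ with $|q|\le\ell_s$ and $\|\theta\cdot q+\tau\|\le\omega_s\delta_s$.
\item If $|\alpha|\le\omega_s^8$ and $\ell_s<|q-2\ell_s\alpha|\le(1+4\omega_s^{-\beta})\ell_s$, then $\|\theta\cdot q\|>\omega_s\delta_s$.
\end{enumerate}

\begin{lemma}\label{lem:G}
If $s_0$ is large enough, then $\meas(G)\ge3/4$.
\end{lemma}

\begin{proof}
It suffices to show that each condition fails at level $s$ on a set of measure at most $C/s^2$. For $q\ne0$ the set $\{\|\theta\cdot q\|\le\varepsilon\}$ has measure at most $2\varepsilon$. Hence (D1) fails on a set of measure at most $C/\omega_s$. Condition (D3) involves at most $C\omega_s^{8D-\beta}\ell_s^D$ vectors $q$, all nonzero, so the same bound holds for it.

For (D2), let $M=s^2$ and $L=\ell_s/(dM^D)$. Note that $(dM^D)^d\le\omega_s$. If $L<1$, then $\omega_s\delta_s\ge1$ and there is nothing to prove. If $L\ge1$, consider the lattice
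\[
\big\{(q/L,\,L^D(\theta\cdot q+p))\colon(q,p)\in\Z^d\big\},
\]
which has covolume one. Outside a set of $\theta$ of measure $C/M$, its first minimum in the maximum norm is at least $1/M$. By Minkowski's second theorem \cite[Chapter VIII]{Cas}, the product of the successive minima is at most $1$, so the last one is at most $M^D$. Every point of $\R^d$ is then within $dM^D$ of the lattice. Applying this to $(0,-L^D\tau)$, we find $q$ with $|q|\le\ell_s$ and $\|\theta\cdot q+\tau\|\le(dM^D)^d\delta_s$.
\end{proof}

The functions that we want to compute are
\[
g_{s,\alpha}(\theta)=2\min\big\{\|\theta\cdot q\|\colon q\in\Z^D,\ |q-2\ell_s\alpha|\le\ell_s\big\},\qquad \alpha\in\Z^D,\ |\alpha|\le\omega_s^8 .
\]
We put $a_s=g_{s,e_1}$. By (D1) and (D2), on $G$ we have
\begin{equation}\label{eq:gbounds}
g_{s,\alpha}\le2\omega_s\delta_s,\qquad a_s\ge2\delta_s/\omega_s .
\end{equation}
Moreover, every sufficiently good approximation is one of these functions. Namely, for $\theta\in G$ and $z\in\Z^d$,
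\begin{equation}\label{eq:cover}
|\bar z|\le\omega_s^8\ell_s,\quad |\nu\cdot z|<\frac{\delta_s}{2\omega_s}\qquad\Longrightarrow\qquad 2|\nu\cdot z|=g_{s,\alpha}(\theta)\ \text{ for some }\alpha .
\end{equation}
To see this, choose $\alpha$ with $|\bar z-2\ell_s\alpha|\le\ell_s$. If another point $q$ of this cube had $\|\theta\cdot q\|\le|\nu\cdot z|$, then $q-\bar z$ would violate (D1).

\subsection{Modules}
Let $g\colon G\to\R$. A \emph{rod of length $g$} from a node $x$ to a node $y$ is the constraint $u(y)-u(x)=g(\theta)$, and $x$ is called its \emph{foot}. Rods are an auxiliary notion and will all be eliminated. In a network with rods, $u$ is \emph{admissible} if it satisfies all the constraints.

\begin{definition}
Consider a network, possibly with rods, with distinguished pairs of nodes $(x_b,x_b')$, $1\le b\le B$. It is a \emph{module of length $g$, width $B$ and tolerance $r$} if there is $h\colon G\to\R$ such that, for every $\theta\in G$:
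\begin{enumerate}[label=(M\arabic*)]
\item every admissible $u$ satisfies $F_\nu(u)\ge h(\theta)+\sum_b|u(x_b')-u(x_b)-g(\theta)|$;
\item for all $p_1,\dots,p_B\in[-r,r]$ there is an admissible $u$ with $u(x_b)=p_b$, $u(x_b')=p_b+g(\theta)$ for all $b$, and $F_\nu(u)=h(\theta)$.
\end{enumerate}
\end{definition}

Thus a module behaves like $B$ independent rods, as long as their feet stay in $[-r,r]$. Since $F_\nu$ is invariant under the addition of constants, a module of width one has infinite tolerance. In that case we call $x_1$ its foot. For example, a single edge is a module of length $\nu\cdot z$.

\begin{lemma}\label{lem:subst}
Let $\mathcal M$ be a module, and let $\mathcal R$ be a set of at most $B'$ of its rods, all of length $g'$. Suppose that the functions $u$ in {\rm(M2)} can be chosen with values in $[-r',r']$ at the feet of these rods. Let $\mathcal M'$ be a module of length $g'$, width $B'$ and tolerance $r'$.

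Remove the rods in $\mathcal R$, identify their ends with distinguished pairs of $\mathcal M'$, and add $K$ times the energy of $\mathcal M'$. For $K$ large, the result is a module with the same length, width and tolerance as $\mathcal M$. Its functions in {\rm(M2)} can be taken to extend those of $\mathcal M$.
\end{lemma}

\begin{proof}
Let $h,h'$ belong to $\mathcal M,\mathcal M'$. Property (M2), with $h+Kh'$, follows by extending $u$ to $\mathcal M'$, with the unused feet placed at $0$.

For (M1), let $u$ be admissible for the new network. Let $\Delta$ be the sum of the absolute errors of $u$ in the removed constraints. The constraints of $\mathcal M$ are consistent, by (M2). Correcting $u$ along a spanning forest of the rods of $\mathcal M$, we therefore get a function $\tilde u$ which is admissible for $\mathcal M$ and satisfies $|\tilde u-u|\le\Delta$. Both sides of (M1) for $\mathcal M$ are Lipschitz in $u$, uniformly in $\theta$. Hence $u$ satisfies this inequality up to an error $K_0\Delta$, with $K_0$ independent of $u$ and $\theta$. The added energy is at least $Kh'+K\Delta$, so any $K\ge K_0$ works.
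\end{proof}

\begin{lemma}\label{lem:elementary}
The following modules exist, and all are $\rho$-networks.
\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm(Minimum)} Let $Z,Z_0\subset\Z^d$ be finite and nonempty. Suppose that $Z_0$ contains $0$ and is connected by steps of norm at most $\rho$, and that each point of $Z$ is within $\rho$ of $Z_0$. There is a module without rods, of width one, length $\min_{z\in Z}|\nu\cdot z|$ and size at most $C\,\#Z_0$.
\item {\rm(Fold)} Let $g,a\ge0$ on $G$. There is a module with five nodes, of width one and length $|g-a|$, which has two rods, of lengths $g$ and $a$. These rods have a common foot. In {\rm(M2)}, the value at this foot is within $a$ of the value at the foot of the module.
\item {\rm(Pairing)} Let $X_1,\dots,X_B$ and $Y_1,\dots,Y_M$ be functions on $G$. Suppose that, on $G$,
\begin{equation}\label{eq:pairing}
|X_b-X_{b'}|\ge8r\quad\text{for }b\ne b',\qquad 2\min_e|X_b-Y_e|=g\le r\quad\text{for all }b .
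\end{equation}
There is a module of length $g$, width $B$, tolerance $r$ and size at most $C(B+M)^2$, of the following form. It has $2B+M$ nodes called centers, two for each $X_b$ and one for each $Y_e$. Its only rods join each center to two further nodes, and have lengths $\pm X_b$, respectively $\pm Y_e$. In {\rm(M2)}, the values at all centers lie in $[-r,2r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\R$ and $a\ge0$ we have
\begin{equation}\label{eq:rope}
|y+a|+|y-a|=2\max\{|y|,a\},\qquad 2\max\{|y|,a\}-y\ge a+|y-a|,
\end{equation}
and the inequality is an equality at $y=a$.

\step{1}{Proof of (i)} Take nodes $x,x'$ and write $y=u(x')-u(x)$. Use rods along spanning trees of $Z_0$ and $-Z_0$ to create nodes with values $u(x)\pm\nu\cdot z_0$, $z_0\in Z_0$. Edges from these nodes to $x'$, with labels of norm at most $\rho$, realize the energy
\[
\sum_{z\in Z}\big(|y+\nu\cdot z|+|y-\nu\cdot z|\big)-y .
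\]
Let $a=\min_Z|\nu\cdot z|$. By \eqref{eq:rope}, this energy is at least $2\sum_Z|\nu\cdot z|-a+|y-a|$, with equality at $y=a$. Finally, replace each rod by a single edge, using Lemma \ref{lem:subst}.

\step{2}{Proof of (ii)} Take rods of lengths $g$ and $a$ from a node $v$ to nodes $v'$ and $v''$. Add two nodes $x,x'$ and the energy
\[
2\sum_{y\in\{v',v''\}}\big[(u(x)-u(y))^++(u(y)-u(x'))^+\big]+u(x')-u(x).
\]
It has the required form because $2t^+=|t|+t$. Let $m_-\le m_+$ be the values at $v'$ and $v''$, so that $m_+-m_-=|g-a|$. The energy is at least
\[
|g-a|+|u(x)-m_-|+|u(x')-m_+|,
\]
with equality if $u(x)=m_-$ and $u(x')=m_+$. This gives (M1) and (M2). In the case of equality, $u(x)-u(v)=\min\{g,a\}\in[0,a]$.

\step{3}{Proof of (iii)} Call the centers $x_b,x_b',y_e$, and their values $p_b,p_b',q_e$. The rods provide nodes with values $p_b\pm X_b$, $p_b'\pm X_b$ and $q_e\pm Y_e$. Join $p_b+X_b$ to $q_e+Y_e$, and $p_b-X_b$ to $q_e-Y_e$, by edges of label $0$ and weight $1$. Do the same with $p_b'$ in place of $p_b$. By \eqref{eq:rope}, after adding forces we obtain the energy
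\[
2\sum_{b,e}\Big(\max\{|q_e-p_b|,|X_b-Y_e|\}+\max\{|p_b'-q_e|,|X_b-Y_e|\}\Big)-\sum_b(p_b'-p_b).
\]
For each $b$ choose $e(b)$ with $|X_b-Y_{e(b)}|=g/2$. Apply \eqref{eq:rope} to $q_{e(b)}-p_b$ and to $p_b'-q_{e(b)}$, and bound the other maxima from below by $|X_b-Y_e|$. This gives (M1) with $h=4\sum_{b,e}|X_b-Y_e|-Bg$.

For (M2), let $|p_b|\le r$ and $p_b'=p_b+g$. For each $e$ there is at most one $b$ with $|X_b-Y_e|<4r$. If there is one, set $q_e=p_b+g/2$. Otherwise set $q_e=0$. All centers then have values in $[-r,2r]$. Consequently $|q_e-p_b|$ and $|p_b'-q_e|$ are at most $|X_b-Y_e|$ for all $b$ and $e$. Also $q_{e(b)}=p_b+g/2$. Hence the energy equals $h$.
\end{proof}

\subsection{The recursive construction}\label{sub:recursion}
The point of the next lemma is that the size is linear in $\ell_s/\rho=2^{S-s}$, with a factor which does not depend on $S$.

\begin{lemma}\label{lem:recursion}
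Let $s_0$ be large enough. For every level $s$ and every $|\alpha|\le\omega_s^8$ there is a $\rho$-network without rods, of size at most $\omega_s^\kappa2^{S-s}$, which is a module of length $g_{s,\alpha}$, width $B_s:=\omega_s^{\gamma D}$ and tolerance $r_s:=\omega_s^5\delta_s$.
\end{lemma}

\begin{proof}
We use downward induction on $s$. Write $\omega=\omega_s$ and $\ell=\ell_s$. Since $\omega$ is a power of $2$, we can define integers $s<s_1<t<t_*$ by
\[
2^{s_1-s}=\omega^{\beta},\qquad 2^{t-s_1}=\omega^{\gamma+5},\qquad 2^{t_*-t}=\omega^3 .
\]
As $t_*-s\le C\log s$, we have $\omega\le\omega_{t'}\le2\omega$ for $s\le t'\le t_*$ if $s_0$ is large.

\step{1}{The last levels} Suppose that $t_*>S$, so that $\ell/\rho<\omega^{\beta+\gamma+8}$. The function $g_{s,\alpha}$ is the minimum of $|\nu\cdot z|$ over a set of vectors of norm at most $C\omega^8\ell$. Apply Lemma \ref{lem:elementary}(i), with $Z_0$ a box in $\rho\Z^d$, and take $B_s$ disjoint copies. The size is at most $CB_s(\omega^8\ell/\rho)^d\le\omega^\kappa$.

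From now on $t_*\le S$. We use the mesh
\[
\lambda:=\omega^5\ell_t=\omega^8\ell_{t_*}=\omega^{-\gamma}\ell_{s_1},
\]
which is an even integer.

\step{2}{Reduction of a lattice vector} Let $\zeta\in\Z^d$ with $|\zeta|\le C\omega^8\ell$. We define a function $U_\zeta$ on $G$. Start from
\[
\min\big\{|\nu\cdot(\zeta+2z)|\colon z\in\Z^d,\ |\bar z|\le\rho\big\},
\]
which is at most $2\omega_S\delta_S$ by (D2). Then, for $t'=S,S-1,\dots,t$ in this order, apply $\omega_{t'}^3$ times the map $y\mapsto|y-a_{t'}|$. Let $U_\zeta$ be the result.

Each fold decreases $y$ by $a_{t'}$ as long as $y\ge a_{t'}$, and it preserves $[0,a_{t'}]$. By \eqref{eq:gbounds}, the folds of level $t'$ therefore map $[0,2^{D+2}\omega_{t'}\delta_{t'}]$ into $[0,a_{t'}]$. The former interval contains the output of the previous stage. Moreover $a_{t'}=|\nu\cdot2z|$ for some $z\in\Z^d$ with $|\bar z|\le3\ell_{t'}$. By \eqref{eq:sum}, the vectors added to $\zeta$ change $\bar\zeta$ by at most $C\omega_t^3\ell_t\le\lambda/4$ in total. Thus, for every $\theta\in G$, there is $\zeta^*$ with
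\begin{equation}\label{eq:reduced}
U_\zeta=|\nu\cdot\zeta^*|\le2\omega_t\delta_t,\qquad \zeta^*\in\zeta+2\Z^d,\qquad |\bar\zeta^*-\bar\zeta|\le\lambda/4 .
\end{equation}

We now realize $U_\zeta$ as a module of width one. In the initial minimum only $|z_d|\le C(|\zeta|+\rho)$ matters. The relevant vectors therefore lie within $2\rho$ of a segment parallel to $e_d$, and Lemma \ref{lem:elementary}(i) applies with $\#Z_0\le C\omega^8\ell/\rho$. For each fold, we insert the module constructed so far in place of the rod of length $g$ in Lemma \ref{lem:elementary}(ii). By \eqref{eq:sum}, the resulting module has size at most $C\omega^82^{S-s}$. Its rods are $\omega_{t'}^3$ rods of length $a_{t'}$ for each $t\le t'\le S$. In (M2), the value at the foot of a rod of level $t'$ differs from the value at the foot of the module by at most
\begin{equation}\label{eq:feet}
\sum_{t\le t''\le t'}\omega_{t''}^3a_{t''}\le4\omega_{t'}^4\delta_{t'} .
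\end{equation}

\step{3}{The two lists} The first list consists of the $B_s$ functions
\[
X_b=U_{\zeta_b},\qquad \zeta_b=(\lambda b,0),\quad b\in\{1,\dots,\omega^\gamma\}^D .
\]
The second list consists of all functions
\[
Y=\pm U_\zeta\pm g_{t_*,\alpha'},\qquad \zeta=(\lambda\xi,0)+\epsilon .
\]
Here the two signs are arbitrary, $|\alpha'|\le\omega_{t_*}^8$, $\epsilon\in\{0,1\}^d$, and $\xi\in\Z^D$ satisfies $|\lambda\xi-2\ell\alpha|\le\ell+2\ell_{s_1}$. The number $M$ of its entries satisfies
\begin{equation}\label{eq:M}
M\le C(\ell/\lambda)^D\omega^{8D}=CB_s\,\omega^{(\beta+8)D}\le\omega^{\gamma d}.
\end{equation}
We claim that \eqref{eq:pairing} holds with $g=g_{s,\alpha}$ and $r=r_s$. The bound $g\le r_s$ follows from \eqref{eq:gbounds}. Fix $\theta\in G$, and note that $|\bar\zeta_b^*|\le\frac54\ell_{s_1}$.

\emph{Separation.} For $b\ne b'$ we have $|X_b-X_{b'}|=|\nu\cdot(\zeta_b^*\pm\zeta_{b'}^*)|$. By \eqref{eq:reduced}, the vector $\bar\zeta_b^*\pm\bar\zeta_{b'}^*$ is nonzero and has norm at most $3\ell_{s_1}$. Condition (D1) at level $s_1$ gives
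\[
|X_b-X_{b'}|\ge\omega^{\beta D}\delta_s/(2\omega)\ge8r_s .
\]

\emph{Lower bound for the minimum.} For every $Y$ in the second list,
\[
|X_b-Y|=|\nu\cdot(\zeta^*\pm\zeta_b^*\pm2z')|
\]
for some $z'\in\Z^d$ with $|\bar z'|\le C\lambda$. Thus $|X_b-Y|\ge\|\theta\cdot q\|$ for some $q$ with $|q-2\ell\alpha|\le\ell+4\ell_{s_1}$. If $|q-2\ell\alpha|\le\ell$, then $\|\theta\cdot q\|\ge g/2$ by the definition of $g$. Otherwise the same inequality follows from (D3) and \eqref{eq:gbounds}.

\emph{Upper bound for the minimum.} Choose $z^\circ\in\Z^d$ with $|\bar z^\circ-2\ell\alpha|\le\ell$ and $|\nu\cdot z^\circ|=g/2$. Put $v=\zeta_b^*+z^\circ$. Choose $\xi$ with $|\lambda\xi-\bar v|\le\lambda/2$, and then $\epsilon$ such that $\zeta=(\lambda\xi,0)+\epsilon$ is congruent to $v$ modulo $2\Z^d$. This $\zeta$ occurs in the second list. By \eqref{eq:reduced}, $v-\zeta^*=2z$ with $z\in\Z^d$ and
\[
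|\bar z|\le\lambda=\omega^8\ell_{t_*},\qquad |\nu\cdot z|\le3\omega_t\delta_t<\frac{\omega^{3D}\delta_t}{4\omega}\le\frac{\delta_{t_*}}{2\omega_{t_*}} .
\]
By \eqref{eq:cover} at level $t_*$, we have $2|\nu\cdot z|=g_{t_*,\alpha'}$ for some $\alpha'$. Hence both $\nu\cdot v$ and $-\nu\cdot v$ are values of entries of the second list. Since $X_b=\pm\nu\cdot\zeta_b^*$, one of them is at distance $g/2$ from $X_b$. This proves the claim.

\step{4}{Elimination of the rods} Lemma \ref{lem:elementary}(iii) now gives a module with the required length, width and tolerance. Split each rod of length $\pm Y$ into two consecutive ones. The rod next to the center has length $\pm U_\zeta$, and the other has length $\pm g_{t_*,\alpha'}$. Negative signs are removed by reversing rods. Replace every rod of length $U_\zeta$, including those of the first list, by the module of Step 2. By \eqref{eq:M}, the size is now at most
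\begin{equation}\label{eq:own}
C\omega^{2\gamma d}2^{S-s}\le\tfrac12\omega^\kappa2^{S-s}.
\end{equation}

Every remaining rod has length $g_{t',\alpha'}$ for some $t'\ge t$. We check that in (M2) the value at its foot lies in $[-r_{t'},r_{t'}]$. The centers have values in $[-r_s,2r_s]$, and $r_s\le\delta_t$. By \eqref{eq:reduced} and \eqref{eq:feet}, the value at the foot of a rod from Step 2 has modulus at most
\[
2r_s+2\omega_t\delta_t+4\omega_{t'}^4\delta_{t'}\le r_{t'} .
\]
For the other rods, the modulus is at most $2r_s+2\omega_t\delta_t+2\omega_{t_*}\delta_{t_*}\le r_{t_*}$.

There are at most $C(B_s+M)\omega_{t'}^3$ rods of level $t'$, and they have at most $C\omega^{8D}$ different lengths. Divide them into groups of at most $B_{t'}$ rods of equal length. Since $B_{t'}\ge B_s$, \eqref{eq:M} shows that
\[
C\omega^{(\beta+8)D}\omega_{t'}^3\le\omega_{t'}^\gamma
\]
groups suffice. By Lemma \ref{lem:subst} and the induction hypothesis, we can replace each group by one module without rods. By \eqref{eq:sum}, this increases the size by at most
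\[
\sum_{t'=t}^S\omega_{t'}^{\gamma+\kappa}2^{S-t'}\le C\omega^{\gamma+\kappa}2^{S-t}=C\omega^{\kappa-\beta-5}2^{S-s}\le\tfrac12\omega^\kappa2^{S-s}.
\]
Together with \eqref{eq:own}, this completes the induction.
\end{proof}

\subsection{Counting faces}
We now fix $s_0$, so that $\omega_{s_0}\le C$. Write $\ell=\ell_{s_0}$ and $g_j=g_{s_0,\,d e_j}$ for $1\le j\le D$. A \emph{cell} of a polytope $W$ is the set of $\theta\in[0,1]^D$ such that $(\theta,1)$ lies in the normal cone of a given vertex. Cells are convex, and the support function of $W$ is affine on each of them.

\begin{lemma}\label{lem:count}
Suppose that, for every cell $P$ of $W$, each $g_j$ agrees on $P\cap G$ with an affine function. If $\ell$ is larger than a constant depending only on $d$, then $f_k(W)\ge C^{-1}\ell^{dD}$ for $0\le k\le D$.
\end{lemma}

\begin{proof}
Call a cell $P$ \emph{dense} if $\meas(P\cap G)\ge\frac12\meas(P)>0$. By Lemma \ref{lem:G}, the dense cells cover a set of measure at least $1/2$.

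Let $P$ be dense and put $A=P\cap G$. Since $A$ has positive measure, $g_j$ agrees on $A$ with one of its affine pieces $\pm2(\theta\cdot q_j+p_j)$, where $|q_j-2d\ell e_j|\le\ell$. Let $\eta$ be the difference of two points of $A$, and choose $j$ with $|\eta_j|=|\eta|$. By \eqref{eq:gbounds},
\[
\ell|\eta|\le|q_j\cdot\eta|\le C\ell^{-D}.
\]
Thus $\operatorname{diam}A\le C\ell^{-d}$.

Suppose that some $x\in P$ is at distance more than $4d\operatorname{diam}A$ from $A$. Consider the images of $A$ under the homotheties of center $x$ and ratios $1$, $1-\frac1{4d}$ and $1-\frac1{2d}$. They are disjoint subsets of $P$, of total measure more than $2\meas(A)$. This contradicts the density of $P$. Hence $\operatorname{diam}P\le C\ell^{-d}$.

For large $\ell$, the dense cells contained in $(0,1)^D$ therefore cover a set of measure at least $1/4$. A maximal family of pairwise disjoint such cells has at least $C^{-1}\ell^{dD}$ members. Each member is a bounded section of the whole normal cone of a vertex. It has a face of dimension $D-k$, which spans the normal cone of a $k$-face of $W$. Disjoint cells give different faces.
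\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:network}]
\step{1}{Two networks for each $g_j$} Lemma \ref{lem:recursion} gives a module without rods, of length $g_j$ and size at most $C2^S$. On $G$ its minimal energy is a function $h_j$. If we add the term $|u(x_1')-u(x_1)|$, the minimal energy becomes $h_j+g_j$, by (M1) and (M2).

\step{2}{Removal of the forces} Consider one of these $2D$ networks, let $m$ be its number of nodes, and let $\theta\in G$. There is a minimizer whose oscillation is at most $dm\rho$. Indeed, $|\nu\cdot z|\le d\rho$ for all labels. Suppose that two consecutive values of a minimizer differ by more than $d\rho$. The energy is affine under translation of the values above this gap, as long as the gap stays at least $d\rho$. By minimality it is constant, so the gap can be reduced to $d\rho$.

Put $K=\sum_x\mathsf f_x^+$. Add two nodes $o,o'$, joined by a path of $dm$ edges with label $-\rho e_d$ and weight $K$. The least energy of this path is $K|u(o')-u(o)-dm\rho|$. Replace $\mathsf f_xu(x)$ by $\mathsf f_x|u(x)-u(o)|$ if $\mathsf f_x>0$, and by $|\mathsf f_x|\,|u(o')-u(x)|$ if $\mathsf f_x<0$. The new terms add up to at least
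\[
\sum_x\mathsf f_xu(x)+Kdm\rho .
\]
Equality can be achieved whenever the oscillation of $u$ on the old nodes is at most $dm\rho$. We thus obtain free $\rho$-networks of size at most $C2^S$, whose minimal energies $\Phi_j$ and $\tilde\Phi_j$ satisfy
\[
\tilde\Phi_j-\Phi_j=g_j+\text{constant}\qquad\text{on }G.
\]

\step{3}{Conclusion} The disjoint union of these networks has minimal energy $\Phi=\sum_j(\Phi_j+\tilde\Phi_j)$. A sum of convex functions is affine on a convex set only if each term is. Hence Lemma \ref{lem:count} applies to $W_\Phi$. Choose $S$ as large as possible such that our bound $C2^S$ for the size does not exceed $n$. Then $\ell\ge n\rho/C$, and the claim follows for $n\ge n_0$.
\end{proof}

\section{The number of faces of the Wulff shape}\label{sec:faces}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
The set $\mathcal C$ in \eqref{eq:dual} consists of the circulations, subject to capacities, of the quotient graph. This is a directed multigraph on the $n$ points of $\mathcal L/T\Z^d$. Consider a relative interior point of an edge of $\mathcal C$. The arcs on which neither bound is attained carry a one-dimensional space of circulations. This space is spanned by a simple cycle of the underlying undirected multigraph, which has at most $n$ arcs.

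Every edge of a linear image of a polytope is parallel to the image of an edge. By \eqref{eq:dual} we conclude that
\begin{equation}\label{eq:edges}
\text{every edge of $W_\varphi$ is parallel to the displacement $Tz$ of a simple cycle,}
\end{equation}
where $z\in\Z^d\setminus\{0\}$ and $|Tz|_2\le nR$. There are at most $M=(1+2nR/T)^d$ such vectors $z$.

A vertex maximizes $\nu$ over $W_\varphi$ if and only if $\nu$ does not increase along any edge leaving it. The face of $W_\varphi$ which maximizes $\nu$ is therefore determined by the signs of the numbers $\nu\cdot z$. An arrangement of at most $M$ hyperplanes through the origin of $\R^d$ has at most $CM^{d-1}$ sign patterns. This proves the bound.
\end{proof}

\subsection{From networks to lattice systems}
A symmetric system of period $T$ on $\Z^d$ is a free network on the nodes $\Z^d\cap Q_T$. The bond $\{x,y+Tz\}$, taken modulo $T\Z^d$, is the edge $(x,y,z)$. By \eqref{eq:cell} we have $T^d\varphi(\nu)=\Phi(T\nu)$, so $W_\varphi$ is a dilate of $W_\Phi$.

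The following operations on free networks do not change $\Phi$.
\begin{enumerate}[label=(O\arabic*)]
\item Add isolated nodes or edges of weight zero, delete loops of label zero, replace $(x,y,z)$ by $(y,x,-z)$, or merge edges with the same ends and label.
\item Replace an edge by a path through new nodes, whose edges have the same weight and whose labels add up to the original label.
\item Replace a node by a tree with labels $0$ and sufficiently large weights, and distribute the old edges among the nodes of the tree.
\end{enumerate}

Let $m\ge2$. Consider the graph on $\Z^d\times\{1,\dots,K\}$ in which $(x,\sigma)$ is adjacent to $(x,\tau)$ for $\tau\neq\sigma$, and to $(x\pm e_j,\sigma)$ for all $j$. Let $\Gamma_{m,K}$ be its quotient by $m\Z^d$, with labels defined as above.

\begin{lemma}\label{lem:route}
There are $K_0$ and $C$ such that the following holds for $K\ge K_0$ and $m\ge2$. Every free $1$-network of size at most $Km^{d-1}/C$ can be transformed by {\rm(O1)--(O3)} into $\Gamma_{m,K}$ with suitable weights.
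\end{lemma}

\begin{proof}
Let $n$ be the size. By (O1) and (O3), we may assume that there are at most $Cn$ nodes, each with at most three ends of edges. Distribute the nodes evenly over the points of $\{0,\dots,m-1\}^d$ with $x_1=0$. Each point then carries at most $\Delta\le C(1+n/m^{d-1})$ nodes and ends of edges.

\step{1}{Routing} We treat the edges one after another. Consider an edge with label $z$ whose ends are placed at $x$ and $y$. Choose $w\in\{0,\dots,m-1\}^d$. Join each of $x$ and $y+mz$ to $w+mz$ by a lattice path which adjusts the coordinates in the order $1,\dots,d$. This gives a route from $x$ to $y+mz$, made of $2d$ straight legs, each shorter than $2m$.

Modulo $m$, the $j$-th leg from $x$ lies on the line
\[
(w_1,\dots,w_{j-1},\,\cdot\,,x_{j+1},\dots,x_d).
\]
For given $x_{j+1},\dots,x_d$ there are $m^{j-1}$ such lines. Together they will carry at most $\Delta m^{j-1}$ legs in direction $j$, because there are at most that many ends of edges with these last coordinates. Hence at most a fraction $1/(4d)$ of these lines already carry $4d\Delta$ legs or more. The same holds for $y$. A uniformly random $w$ thus avoids all such lines with probability at least $1/2$, and we choose such a $w$.

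In the end each line carries at most $4d\Delta+1$ legs. Each point of the torus $(\Z/m\Z)^d$ is therefore incident to at most $C\Delta$ nodes and unit steps of routes.

\step{2}{Coloring} Color the nodes and the unit steps greedily, so that any two which share a point of the torus have different colors. This needs at most $C\Delta\le K$ colors. A node at $x$ with color $\sigma$ becomes $(x,\sigma)$. A step from $x$ to $x'$ with color $\sigma$ becomes the edge from $(x,\sigma)$ to $(x',\sigma)$. Consecutive objects along a route are joined by an edge of the form $(x,\sigma)(x,\tau)$. The resulting paths are internally disjoint and have the correct total labels, so (O2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
We first choose $R_0$ large and then $T_0$ large, both depending only on $d$.

\step{1}{Bounded period} Let $T\le T_0$. If $R$ is bounded as well, we take the homogeneous nearest neighbor system, for which $W_\varphi$ is a cube. Otherwise take $c_{i,j}=1$ for $0<|i-j|_2\le R$. By \eqref{eq:cell} with period one,
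\[
\varphi(\nu)=\frac12\sum_{|z|_2\le R}|\nu\cdot z| .
\]
Use the notation of Section \ref{sec:network} with $S=s_0$ and $\rho=\ell=\lfloor R/C\rfloor$, where $C$ is large. Each $g_j$ is a minimum of functions $2|\nu\cdot z|$ with $|z|_2\le R/2$. On a cell of $W_\varphi$, none of the corresponding forms $\nu\cdot z$ and $\nu\cdot(z\pm z')$ changes sign. Hence $g_j$ is affine there, and Lemma \ref{lem:count} gives the claim.

In the remaining steps $T>T_0$.

\step{2}{Long range} Let $R\ge4\sqrt d\,T$. Apply Proposition \ref{prop:network} with $n=T^d$ and $\rho=\lfloor R/(\sqrt d\,T)\rfloor-1$. Place the nodes at distinct sites of $Q_T$. Each edge becomes a bond of length at most $\sqrt d\,T(\rho+1)\le R$, and $n\rho\ge T^{d-1}R/C$.

\step{3}{Intermediate range} Let $R_0\le R<4\sqrt d\,T$. Set
\[
b=\lfloor R/(8\sqrt d)\rfloor,\qquad m=\lfloor T/b\rfloor\ge2,\qquad K=b^d\ge K_0 .
\]
Cut $\Z^d\cap Q_T$ into $m^d$ boxes with sides between $b$ and $2b$. Sites in the same box or in adjacent boxes are at distance at most $R$. Selecting $K$ sites in each box, we see that $\Gamma_{m,K}$, with any weights, is a system of period $T$ and range $R$. Since $Km^{d-1}\ge T^{d-1}R/C$, the claim follows from Lemma \ref{lem:route} and Proposition \ref{prop:network} with $\rho=1$.

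\step{4}{Short range} If $R<R_0$, it suffices to find a nearest neighbor system. For $d=2$ we use Theorem \ref{thm:plane}, whose proof below does not rely on the present one.

Let $d\ge3$, $K=K_0$ and $m=\lfloor T/K\rfloor\ge2$. Tile $\Z^d$ by translates of the block $\{1,\dots,K\}^d$. In each block, let $\Sigma_\sigma$ be the set of sites with at least $d-1$ coordinates equal to $\sigma$. These sets are trees, and they are disjoint because $d\ge3$. The trees $\Sigma_\sigma$ of two adjacent blocks are joined by a bond. For $\sigma<\tau$, the slice $\{x_1=\sigma,\ x_2=\tau\}$ of the block meets the trees in exactly two sites,
\[
(\sigma,\tau,\sigma,\dots,\sigma)\in\Sigma_\sigma\qquad\text{and}\qquad(\sigma,\tau,\tau,\dots,\tau)\in\Sigma_\tau .
\]
We join them by a path inside the slice. Different slices are disjoint.

By (O2) and (O3), $\Gamma_{m,K}$ with any weights is thus equivalent to a nearest neighbor system of period $mK$. To obtain period $T$, insert $T-mK$ layers of sites between consecutive periodicity cells in each direction, and subdivide the bonds which cross them. We conclude as in Step 3.
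\end{proof}

\section{The exact maximum on the square lattice}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Put $M=\sum_{q\le T}\tot(q)$. The asymptotic formula for this sum is classical.

\step{1}{Upper bound} A simple cycle has at most $T^2$ bonds. By \eqref{eq:edges}, each edge of $W_\varphi$ is therefore parallel to a primitive vector $z$ with $|z|_1\le T$. There are $4M$ such vectors, and a convex polygon has at most one edge in each oriented direction.

\step{2}{Sorting the multiples of $\theta$} For $\theta\in(0,1)$, let $(\sigma_i(\theta))_{i\in\Z}$ be the nondecreasing enumeration, with multiplicity, of the numbers $k\theta+p$ with $0\le k<T$ and $p\in\Z$. We normalize it by
\[
\sigma_i\le t\iff i\le N_\theta(t):=\sum_{k=0}^{T-1}\lfloor t-k\theta\rfloor .
\]
Then $\sigma_{i+T}=\sigma_i+1$. Comparing $N_\theta$ with $N_{\theta'}$ for $\theta<\theta'$, we find
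\begin{equation}\label{eq:slope}
0\le\sigma_i(\theta')-\sigma_i(\theta)\le(T-1)(\theta'-\theta).
\end{equation}
Let $\theta$ be irrational. Then $N_\theta(\sigma_i)=i$, and the sum $N_\theta(t+\theta)-N_\theta(t)$ telescopes. Using this, and the same facts for left limits, we get
\begin{align*}
\sigma_j\le\sigma_i+\theta&\iff j-i\le\lfloor\sigma_i+\theta\rfloor-\lfloor\sigma_i-(T-1)\theta\rfloor,\\
\sigma_j<\sigma_i+\theta&\iff j-i+1\le\lceil\sigma_i+\theta\rceil-\lceil\sigma_i-(T-1)\theta\rceil .
\end{align*}
By \eqref{eq:slope}, both right-hand sides are nondecreasing in $\theta$. Hence, on irrational $\theta$,
\begin{equation}\label{eq:sign}
\text{the sign of $\sigma_i+\theta-\sigma_j$, in $\{-1,0,1\}$, is nondecreasing in $\theta$.}
\end{equation}

Define
\[
u_\theta(i,j)=\max\{\sigma_i,\ \sigma_j-\theta\}\qquad\text{for }0\le j-i\le T .
\]
On the two boundary lines of this strip, $u_\theta(i,i)=\sigma_i$ and $u_\theta(i-T,i)=\sigma_i-\theta$. So $u_\theta$ extends to $\Z^2$ by the rule $u_\theta(i+T,j)=u_\theta(i,j)+\theta$. The extension is nondecreasing in both variables, and $u_\theta(i+T,j+T)=u_\theta(i,j)+1$. It is therefore a competitor in \eqref{eq:cell} for $\nu_\theta=(\theta,1-\theta)/T$.

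From now on, bonds are taken modulo $T\Z^2$ and oriented to the right or upwards. We write $\nabla u$ for the increment of $u$ along a bond. Thus $\nabla u_\theta\ge0$.

\step{3}{A closed walk for each Farey fraction} Let $\vartheta=p/q$ be in lowest terms, with $0<p<q\le T$. For $h\in\Z$, let $i_h$ be the least index with $\sigma_{i_h}(\vartheta)=h\vartheta$. It exists because $q\le T$. We have $i_h<i_{h+1}\le i_h+T$ and $i_{h+q}=i_h+pT$.

For $\theta$ close to $\vartheta$,
\[
\sigma_{i_h}(\theta)=h\vartheta+k_h(\theta-\vartheta),\qquad k_h\equiv h \pmod q ,
\]
where $k_h\in[0,q-1]$ if $\theta>\vartheta$, and $k_h\in[T-q,T-1]$ if $\theta<\vartheta$. In both cases $k_h+1-k_{h+1}\in\{0,q\}$. Together with \eqref{eq:sign}, this shows that for all irrational $\theta\in(0,1)$,
\begin{equation}\label{eq:twosided}
\sigma_{i_h}+\theta\le\sigma_{i_{h+1}}\ \text{ if }\theta<\vartheta,\qquad \sigma_{i_h}+\theta\ge\sigma_{i_{h+1}}\ \text{ if }\theta>\vartheta .
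\end{equation}

Let $\pi_h$ be the path which goes to the right from $(i_{h+1}-T,i_{h+1})$ to $(i_h,i_{h+1})$, and then down to $(i_h,i_h)$. It stays in the strip. By \eqref{eq:twosided}, $u_\theta$ is constant on its horizontal part if $\theta<\vartheta$, and on its vertical part if $\theta>\vartheta$. Modulo $T\Z^2$, the paths $\pi_{q-1},\dots,\pi_0$ form a closed walk with $T(q-p)>0$ horizontal steps. Let $\chi_\vartheta$ be the associated circulation. It is nonnegative on horizontal bonds and nonpositive on vertical bonds.

\step{4}{One quadrant} Let $w=\sum_\vartheta\chi_\vartheta$ on horizontal bonds and $w=0$ on vertical bonds. For irrational $\theta$ set $\chi^\theta=\sum_{\vartheta<\theta}\chi_\vartheta$. The difference $w-\chi^\theta$ equals $\sum_{\vartheta>\theta}\chi_\vartheta$ on horizontal bonds and $-\sum_{\vartheta<\theta}\chi_\vartheta$ on vertical bonds. Step 3 therefore gives
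\begin{equation}\label{eq:slack}
\chi^\theta\le w,\qquad (w-\chi^\theta)\,\nabla u_\theta=0 .
\end{equation}
Let $\eta$ be any circulation and let $K$ be large. Consider the symmetric system with bond weights $c=K+w+\eta$. The function $f=K+\chi^\theta+\eta$ is a circulation with $0<f\le c$. Let $J(f)\in\R^2$ be the pair of the sums of $f$ over horizontal and over vertical bonds. Every competitor $u$ in \eqref{eq:cell} for $\nu_\theta$ satisfies
\[
E(u,Q_T)=\sum c\,|\nabla u|\ge\sum f\,\nabla u=\nu_\theta\cdot J(f).
\]
By \eqref{eq:slack}, equality holds for $u=u_\theta$. Hence $\varphi(\nu_\theta)=T^{-2}\nu_\theta\cdot J(f)$.

The fractions $\vartheta$ cut $(0,1)$ into $M$ intervals. The vector $J(f)$ is constant on each of them, and its first component increases strictly from one interval to the next. So $\varphi$ has $M$ different gradients, and $W_\varphi$ has $M$ vertices of the form $K(1,1)+O(1)$ as $K\to\infty$.

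\step{5}{The other quadrants} We choose $\eta$ so that $c$ is invariant under the reflection $(i,j)\mapsto(-i,j)$. Let $w^*$ be the reflection of $w$. On horizontal bonds $w$ agrees with a circulation, so its sum over a column of horizontal bonds does not depend on the column. Thus $w^*-w$ has zero sum over every column. Consequently there is a periodic function $\psi$ on the unit squares of the lattice such that $w^*-w=\partial_2\psi$ on horizontal bonds. Here $\partial_2\psi$ is the value above the bond minus the value below it. As $w^*-w$ is odd under the reflection, we may take $\psi$ odd.

On vertical bonds, let $\partial_1\psi$ be the value to the right minus the value to the left. This function is even. Set $\eta=\frac12\partial_2\psi$ on horizontal bonds and $\eta=-\frac12\partial_1\psi$ on vertical bonds. Then $\eta$ is a circulation, and $w+\eta$ is even.

With this choice $W_\varphi$ is invariant under the reflection. It is also centrally symmetric, because the system is symmetric. It therefore has $M$ vertices within a bounded distance of each of the four points $K(\pm1,\pm1)$. For large $K$ this gives $4M$ distinct vertices. Finally, dividing the weights by $K$ brings them as close to $1$ as we wish.
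\end{proof}

\end{document}
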